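\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainTheorems}{Theorem}
\renewcommand{\theMainTheorems}{\Alph{MainTheorems}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defemph}[1]{\textbf{#1}}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[A short proof of the slice connectivity criterion]{A short proof of the Hill--Yarnall criterion for slice connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hill and Yarnall showed that a $G$-spectrum is slice $n$-connective exactly when its $H$-geometric fixed points are $\lceil n/|H|\rceil$-connective for every subgroup $H$. We give a short proof that assumes no results about the slice filtration. After killing all maps from slice cells, we look at a minimal subgroup on which something is left, and find a nonzero group whose degree is both too large and too small. The same argument gives Ullman's criterion in terms of ordinary fixed points.
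\end{abstract}

\keywords{equivariant stable homotopy theory, slice filtration, geometric fixed points}
\subjclass[2020]{55P91, 55P42, 55Q91}
\maketitle

\section{Introduction}

The slice filtration of Hill, Hopkins, and Ravenel \cite{HHR} is an analogue of the Postnikov filtration for genuine $G$-spectra, with induced representation spheres serving as cells. We work with its regular form, which is due to Ullman \cite{Ullman}.

\begin{definition}
A {\defemph{slice cell of dimension $k|H|$}} is a $G$-spectrum
\[
G_+\wedge_H S^{k\rho_H},
\]
where $H\subset G$, $k\in\mathbb Z$, and $\rho_H$ is the real regular representation. A full subcategory is {\defemph{localizing}} if it is closed under equivalences, wedges, cofibers, and extensions; closure under desuspension is not required. We write $\tau_{\geq n}$ for the smallest localizing subcategory containing the slice cells of dimension at least $n$, and we call its objects {\defemph{slice $n$-connective}}.
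\end{definition}

Hill and Yarnall found that membership in $\tau_{\geq n}$ can be read off from the geometric fixed points $\Phi^H(E)$. We reprove their theorem in Section~\ref{sec:Geometric}.

\begin{MainTheorems}[{\cite[Theorem A]{HY}}]\label{thm:Main}
Let $G$ be a finite group, let $n\in\mathbb Z$, and let $E$ be any $G$-spectrum. Then $E\in\tau_{\geq n}$ if and only if
\begin{equation}\label{eq:Condition}
\pi_k\Phi^H(E)=0\quad\text{for all $H\subset G$ and $k\in\mathbb Z$ with $k|H|<n$.}
\end{equation}
\end{MainTheorems}

By CW approximation, \eqref{eq:Condition} says precisely that each $\Phi^H(E)$ lies in the localizing subcategory of spectra generated by $S^{\lceil n/|H|\rceil}$, which is how the theorem is phrased in \cite{HY}.

The proof in \cite{HY} cuts $E$ into the two pieces $E\mathcal P_+\wedge E$ and $\tilde E\mathcal P\wedge E$ and determines the slice connectivity of each. For the first piece, it uses induction on the group, together with the facts that restriction, induction, and homotopy colimits preserve slice connectivity. For the second, it quotes Hill's computation of the slice tower of a geometric spectrum \cite[Theorem 6.14]{Primer}. Wilson gave a streamlined and more general proof, based on a gluing formalism for parameterized homotopy theories \cite[Section 1.3]{Wilson}. The theorem also appears as \cite[Theorem 11.1.27]{HHRbook}. An extension to $N_\infty$ operads, due to Blumberg, Hill, and Lawson and presented in \cite[Question 5]{FirstProof}, follows the outline of \cite{HY}.

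Here we do not decompose $E$ by isotropy. We kill the maps to $E$ from slice cells of dimension at least $n$, and we show that the resulting spectrum $Y$ is contractible. If it were not, then at a minimal subgroup $H$ where $Y$ is nontrivial, there would be a $k$ with
\[
[S^{k\rho_H},Y]^H\cong\pi_k\Phi^H(Y)\neq 0.
\]
But the left side vanishes when $k|H|\geq n$, and the right side vanishes when $k|H|<n$. This argument computes no slice tower, makes no comparison with the equivariant Postnikov filtration, and never relates the slice categories of different groups. Isotropy separation is needed only in the degenerate case where one of the two pieces is zero.

\subsection*{Notation}
The group $G$ is finite, and $i_H^\ast$ is restriction to a subgroup $H$. For a virtual representation $V$ of $H$, let
\[
\pi_V^H(E)=[S^V,i_H^\ast E]^H\cong[G_+\wedge_H S^V,E]^G.
\]
The spectra $G_+\wedge_H S^V$ are compact, and $E$ is contractible if and only if $\pi_k^H(E)=0$ for all $H\subset G$ and $k\in\mathbb Z$.

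Let $E\mathcal P$ be the universal $H$-CW complex for the family of proper subgroups of $H$, and let $\tilde E\mathcal P$ be the cofiber of $E\mathcal P_+\to S^0$. By definition,
\[
\Phi^H(E)=(\tilde E\mathcal P\wedge i_H^\ast E)^H.
\]
We use the following basic properties (see \cite[Chapter II]{LMS} or \cite[Section 2.5]{HHR}). The functor $\Phi^H$ preserves wedges and cofiber sequences, it annihilates $H$-spectra induced from proper subgroups, and it satisfies
\begin{equation}\label{eq:Spheres}
\Phi^H(S^0)\simeq S^0,\qquad \Phi^H(S^V\wedge E)\simeq\Sigma^{\dim V^H}\Phi^H(E).
\end{equation}

\subsection*{Acknowledgements}
The individual ingredients below are classical, and only their arrangement is offered as a contribution. Lemma~\ref{lem:Killing} is the small object argument behind nullification \cite{Farjoun}, which is used in \cite[Section 4.2]{HHR} to construct the slice tower. Passing to a minimal subgroup is the usual way to see that geometric fixed points detect contractibility. That a geometric spectrum cannot distinguish $S^{k\rho_H}$ from $S^k$ is the idea underlying \cite[Theorem 6.14]{Primer}, and hence also \cite{HY}.

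Machine-generated solutions to \cite[Question 5]{FirstProof} have been announced in \cite{Aletheia} and \cite{OpenAI}. We have not compared our argument with those solutions or with the text of \cite{HHRbook}, and we claim no priority over them.

\section{Detecting slice connectivity}

\subsection{Geometric fixed points}\label{sec:Geometric}
We need three short lemmas. The first is the easy half of the theorem.

\begin{lemma}\label{lem:Easy}
The $G$-spectra satisfying \eqref{eq:Condition} form a localizing subcategory which contains $\tau_{\geq n}$.
\end{lemma}
\begin{proof}
They form a localizing subcategory because each $\Phi^K$ preserves wedges and cofiber sequences. It remains to check a slice cell of dimension $d=k|H|\geq n$. A regular representation restricts to a multiple of the regular representation, so the double coset formula reads
\begin{equation}\label{eq:DoubleCoset}
i_K^\ast\big(G_+\wedge_H S^{k\rho_H}\big)\simeq\bigvee_{g\in K\backslash G/H}K_+\wedge_{L_g}S^{(d/|L_g|)\rho_{L_g}},\qquad L_g=K\cap gHg^{-1}.
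\end{equation}
The functor $\Phi^K$ annihilates the summands with $L_g\neq K$, and by \eqref{eq:Spheres} it sends each of the others to $S^{d/|K|}$. Thus $\pi_j\Phi^K$ of the cell vanishes whenever $j|K|<d$.
\end{proof}

The second lemma kills maps out of slice cells.

\begin{lemma}\label{lem:Killing}
Every $G$-spectrum $E$ sits in a cofiber sequence $F\to E\to Y$ in which $F\in\tau_{\geq n}$ and $\pi^H_{k\rho_H}(Y)=0$ whenever $k|H|\geq n$.
\end{lemma}
\begin{proof}
Let $Y_0=E$. Given $Y_i$, let $W_i\to Y_i$ be the wedge of all homotopy classes of maps to $Y_i$ from slice cells of dimension at least $n$, and let $Y_{i+1}$ be its cofiber. Set $Y=\hocolim Y_i$. By compactness, a map from such a cell to $Y$ factors through some $Y_i$, and it then becomes null in $Y_{i+1}$.

The fibers $F_i$ of $E\to Y_i$ start with $F_0\simeq\ast$ and fit into cofiber sequences $F_i\to F_{i+1}\to W_i$, so they lie in $\tau_{\geq n}$. The fiber $F$ of $E\to Y$ is their mapping telescope. This is the cofiber of a self-map of $\bigvee F_i$, so it too lies in $\tau_{\geq n}$.
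\end{proof}

The third lemma says that a nontrivial spectrum has a nonzero group which can be seen both by slice cells and by geometric fixed points.

\begin{lemma}\label{lem:Minimal}
If $Y$ is a $G$-spectrum which is not contractible, then there are $H\subset G$ and $k\in\mathbb Z$ such that
\[
\pi^H_{k\rho_H}(Y)\cong\pi_k\Phi^H(Y)\cong\pi_k^H(Y)\neq 0.
\]
\end{lemma}
\begin{proof}
Choose $H$ minimal such that $\pi_k^H(Y)\neq 0$ for some $k$, and fix such a $k$. Let $V$ be either $k\rho_H$ or the trivial virtual representation $k$, so that $\dim V^H=k$ in both cases. Put $Z=S^{-V}\wedge i_H^\ast Y$.

For $K\subsetneq H$, minimality gives $i_K^\ast Y\simeq\ast$, and hence
\[
H/K_+\wedge Z\simeq H_+\wedge_K i_K^\ast Z\simeq\ast.
\]
All cells of $E\mathcal P$ have proper isotropy, so $E\mathcal P_+\wedge Z\simeq\ast$ and $Z\simeq\tilde E\mathcal P\wedge Z$. Using \eqref{eq:Spheres}, we find that for both choices of $V$,
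\[
\pi_V^H(Y)\cong\pi_0^H(Z)\cong\pi_0\Phi^H(Z)\cong\pi_k\Phi^H(Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Lemma~\ref{lem:Easy} gives the forward direction. Conversely, suppose that $E$ satisfies \eqref{eq:Condition}, and take $F\to E\to Y$ as in Lemma~\ref{lem:Killing}. By Lemma~\ref{lem:Easy}, $F$ satisfies \eqref{eq:Condition}, and therefore so does the cofiber $Y$. So for all $H$ and $k$ we have
\[
\pi_k\Phi^H(Y)=0\ \text{ if } k|H|<n,
\qquad
\pi^H_{k\rho_H}(Y)=0\ \text{ if } k|H|\geq n.
\]
By Lemma~\ref{lem:Minimal}, $Y$ is contractible. Hence $E\simeq F\in\tau_{\geq n}$.
\end{proof}

\begin{remark}
The proof also supplies a cell structure. Every $E$ satisfying \eqref{eq:Condition} is the mapping telescope of a sequence $\ast\simeq F_0\to F_1\to\cdots$ whose successive cofibers are wedges of slice cells of dimension at least $n$. Neither retracts nor suspensions of slice cells are needed.
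\end{remark}

\subsection{Ordinary fixed points}
The third group in Lemma~\ref{lem:Minimal} gives the other characterization treated in \cite[Section 2]{HY}, which goes back to Ullman. For this we use two more standard facts \cite{LMS}: the Wirthm\"uller isomorphism $\pi_j^K(K_+\wedge_L X)\cong\pi_j^L(X)$, and the vanishing of the negative equivariant homotopy groups of a suspension spectrum.

\begin{theorem}[{\cite[Theorem 8.10]{UllmanThesis}}]
Let $n\geq 0$. A $G$-spectrum $E$ is in $\tau_{\geq n}$ if and only if $\pi_j^K(E)=0$ for all $K\subset G$ and $j\in\mathbb Z$ with $j|K|<n$.
\end{theorem}
\begin{proof}
The stated condition defines a localizing subcategory, and we first check that it contains the slice cells of dimension at least $n$. By \eqref{eq:DoubleCoset} and the Wirthm\"uller isomorphism, $\pi_j^K$ of such a cell is a sum of groups $\pi_j^L(S^{m\rho_L})$ with $L\subset K$ and $m|L|\geq n$. Here $m\geq 0$, so $S^{m\rho_L}$ is the $m$-fold suspension of a suspension spectrum. The group therefore vanishes unless $j\geq m$, and in that case $j|K|\geq m|L|\geq n$. This proves the forward direction.

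Conversely, if $E$ satisfies the condition, then so does the cofiber $Y$ of Lemma~\ref{lem:Killing}. For each $H$ and $k$, one of $\pi_k^H(Y)$ and $\pi^H_{k\rho_H}(Y)$ then vanishes. Lemma~\ref{lem:Minimal} gives $Y\simeq\ast$, so $E\in\tau_{\geq n}$.
\end{proof}

\end{document}
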